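\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\ADS}{\mathrm{ADS}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\iRCA}{\mathrm{iRCA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\llpo}[1]{\Sigma^0_{#1}\mbox{-}\mathrm{LLPO}}
\newcommand{\fin}{{<}\infty}
\newcommand{\Bt}{\mathsf{B}}
\newcommand{\Wt}{\mathsf{W}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Stop}{\mathrm{Stop}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\Ap}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{plain}
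\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The First Order Part of Ramsey's Theorem for Pairs\\ in Intuitionistic Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the arithmetical consequences of Ramsey's Theorem for pairs over the intuitionistic versions of $\RCA$ and $\RCA_0$. In these systems the theorem may be applied any number of times, also to colorings defined from earlier homogeneous sets. With full induction, the consequences are exactly the theorems of Heyting Arithmetic plus $\llpo3$. With $\Sigma^0_1$ induction and arbitrarily many colors, they are axiomatized by $\Sigma_2$ induction and a many-valued form of $\llpo3$. With $\Sigma^0_1$ induction and a fixed number of colors, the known results suggest the answer ``$\Sigma_2$ collection plus $\llpo3$''. We prove that this answer is wrong, and we give the right one in terms of finite games.
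\end{abstract}

\section{Introduction}

A classical theorem can be measured by the principles of omniscience, in the sense of Bishop \cite{Bishop}, which are needed to prove it. Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} arranged these principles in a hierarchy over Heyting Arithmetic ($\HA$). The Lesser Limited Principle of Omniscience of level $n+1$, written $\llpo{n+1}$, lies strictly between Excluded Middle for $\Sigma^0_n$ formulas ($\EM_n$) and $\EM_{n+1}$.

\emph{Ramsey's Theorem for pairs} \cite{Ramsey} ($\RT^2_k$) says that every coloring of the pairs of natural numbers in $k$ colors is constant on the pairs of some infinite set. Berardi and Steila proved that its restriction to recursive colorings is equivalent over $\HA$ to $\llpo3$, first for two colors \cite{BS1} and then for each fixed $k\ge2$ \cite{BS2}. At the end of \cite{BS2} they raise the problem of studying the theorem as a single second order statement.

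The difference matters, because a proof may use one homogeneous set to define the next coloring. The sets built in \cite{BS2} are $\Delta^0_3$, so a direct relativization asks for $\llpo5$ at the second application, and for more at each later one. In order to know how much classical logic Ramsey's Theorem brings into a proof, we need its \emph{first order part}: the set of arithmetical sentences which it proves over a second order base theory.

With classical logic this has been a central problem of reverse mathematics. Hirst \cite{Hirst} showed that $\RT^2_2$ implies the collection scheme $\BS_2$, and that the statement $\RT^2_{\fin}$ for arbitrarily many colors implies $\BS_3$. After the upper bounds of Cholak, Jockusch and Slaman \cite{CJS}, Slaman and Yokoyama \cite{SY} proved that $\BS_3$ is the first order part of $\RT^2_{\fin}$. For two colors there were partial conservation results \cite{PY,LPY}, and recently Hwang proved conservation over $\BS_2$ (see \cite{Hwang,Patey}). These theorems measure induction. They cannot measure omniscience, since their base theory has all of it.

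In this paper we measure both. Let $\iRCA_0$ be $\RCA_0$ with intuitionistic logic, and let $\iRCA$ be the same system with full induction. If $S$ is a fragment of Peano Arithmetic ($\PA$), then $S^i$ is, in essence, the intuitionistic theory axiomatized by the $\Pi_4$ theorems of $S$. We obtain the following first order parts, where $k\geq2$ is fixed.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
system & first order part & \\ \hline
$\iRCA+\RT^2_k$ or $\iRCA+\RT^2_{\fin}$ & $\HA+\llpo3$ & Theorem \ref{thm:full}\\
$\iRCA_0+\RT^2_{\fin}$ & $\IS_2^i+\llpo3[\fin]$ & Theorem \ref{thm:full}\\
$\iRCA_0+\RT^2_k$ & $\BS_2^i+\{\Gamma_n\mid n\in\NN\}$ & Theorem \ref{thm:games}
\end{tabular}
\end{center}
Here $\llpo3[\fin]$ chooses among any finite number of alternatives, and $\Gamma_n$ says that one can consistently answer $n$ questions about a branch of a certain $\Delta_2$ tree. Nothing changes if we add Weak K\"onig's Lemma ($\WKL$), or if we replace $\RT^2_k$ by the weaker ascending or descending sequence principle ($\ADS$).

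By the first line, nested applications cost no more omniscience than a single recursive one. From the theorems of Berardi--Steila and of Hwang one would expect the last line to read $\BS_2^i+\llpo3$. This is false (Theorem \ref{thm:fail}). Every arithmetical consequence of $\iRCA_0+\RT^2_k$ can be proved in $\BS_2^i+\EM_3$, and also in $\IS_2^i+\llpo3$, but one cannot have the optimal induction and the optimal logic together.

Our method is to isolate a theory $\Wt$ about a single set $W$, which codes a model of $\WKL$ containing the halting set. We show that Ramsey's Theorem for pairs has the same arithmetical consequences as the Pigeonhole Principle relative to $W$. The combinatorial ingredient is a construction of homogeneous sets with control of their first jump, in the tradition of \cite{CJS,IY}. Classically, its availability in $\BS_2$ corresponds to Hwang's theorem, by the work of Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{FKWY}. We know Hwang's theorem from the account in \cite{Patey} and have not seen its proof, so we claim no priority for this classical ingredient or for the way it is proved. We include a full proof because we need a uniform version, in which the final choice of a color is the only non-effective step.

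The paper is organized as follows. Section \ref{sec:def} introduces the systems and a lemma for importing classical proofs. Section \ref{sec:comb} is the combinatorial part. In Section \ref{sec:up} we interpret Ramsey's Theorem in $\Wt$, and in Section \ref{sec:down} we prove the converse and the first two lines of the table. Section \ref{sec:games} proves the third line, and Section \ref{sec:fail} shows that $\llpo3$ cannot replace the games.

\section{Second Order Ramsey's Theorem and Principles of Omniscience}\label{sec:def}

Let $L_1$ be the language of $\HA$, with symbols for all primitive recursive functions, and let $L_2$ be its extension by set variables. Bounded formulas are taken in negation normal form. Formulas in $\Sigma^0_n$ and $\Pi^0_n$ are prenex over a bounded matrix, and $P^\bot$ is the De Morgan dual of $P$. Schemata admit all parameters of the language in use. We write $\Sigma_n$ when there is no set parameter, and $\Sigma_n(X)$ when $X$ is the only one. An infinite set is an unbounded set.

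The \emph{basic axioms} are the usual axioms for equality and for the function symbols, Excluded Middle for atomic formulas, and induction for bounded formulas. They prove $P\vee P^\bot$ for bounded $P$. The intuitionistic theory $\iRCA_0$ consists of the basic axioms, $\Sigma^0_1$ induction, and the comprehension schema
\[
\forall x(P(x)\vee Q(x))\wedge\neg\exists x(P(x)\wedge Q(x))\to\exists X\forall x(x\in X\leftrightarrow P(x))\qquad(P,Q\in\Sigma^0_1).
\]
By adding induction for all formulas we get $\iRCA$. These are set-based counterparts of the systems $\mathrm{EL}_0$ and $\mathrm{EL}$ of constructive reverse mathematics. With classical logic they become $\RCA_0$ and $\RCA$ \cite{Simpson}. We consider the following statements.

\begin{description}
\item[$\RT^2_k$.] For every $f:[\NN]^2\to k$ there are $i<k$ and an infinite \emph{$i$-homogeneous} set, that is, a set all of whose pairs have color $i$. We write $\RT^2_{\fin}$ for $\forall k\,\RT^2_k$.
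\item[$\ADS$.] Every linear order on $\NN$ agrees with $<$ or with $>$ on some infinite set.
\item[$\WKL$.] Every infinite binary tree has an infinite branch.
\item[$\EM_n$.] $P\vee P^\bot$, for $P\in\Sigma^0_n$.
\item[$\llpo{n+1}$.] $\forall x,x'(P(x)\vee Q(x'))\to\forall xP(x)\vee\forall xQ(x)$, for $P,Q\in\Sigma^0_n$.
\item[{$\llpo{n+1}[k]$.}] $\forall z\,\exists i<k\,\forall x<z\,P(i,x)\to\exists i<k\,\forall x\,P(i,x)$, for $P\in\Sigma^0_n$. We write $[\fin]$ when $k$ is universally quantified.
\end{description}
It is immediate that $\RT^2_k$ implies $\ADS$ in $\iRCA_0$, for $k\geq2$.

\begin{definition}
A formula is \emph{$n$-simple} if it has the form $\forall\bar x\exists\bar y\,\delta$, where $\delta$ is a propositional combination of $\Sigma^0_n$ and $\Pi^0_n$ formulas. The lists $\bar x,\bar y$ may be empty and may contain set variables. We ignore intuitionistically valid prenex operations.
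\end{definition}

The classical theories $\IS^0_n$ and $\BS^0_n$ ($n=1,2$) have $n$-simple axioms, which we call their \emph{simple forms}. For induction we use $\forall a\exists x(P^\bot(0)\vee(P(x)\wedge P^\bot(x+1))\vee P(a))$. For $\BS^0_1$ we use
\begin{equation}\label{eq:coll}
\forall a\,\bigl(\exists x<a\,\forall y\,\theta^\bot(x,y)\ \vee\ \exists b\,\forall x<a\,\exists y<b\,\theta(x,y)\bigr),\qquad\theta\text{ bounded}.
\end{equation}
The case $a=1$ of \eqref{eq:coll} is $\EM_1$. For $\BS^0_2$ we take $\IS^0_1$ and the analogue of \eqref{eq:coll} for $\theta\in\Pi^0_1$, with the matrix of $\exists b$ written in $\Pi^0_1$ form.

The next lemma is a variant of the known fact that $\PA$ is $\Pi_{n+2}$-conservative over $\HA+\EM_n$ (see \cite{FK}). It needs no induction beyond the basic axioms.

\begin{lemma}\label{lem:transfer}
Let $T$ be an intuitionistic theory containing the basic axioms and $\EM_n$.
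\begin{enumerate}
\item In a Kripke model of $T$, an $n$-simple formula is forced at a node $\alpha$ if and only if it is classically true at every node $\alpha'\ge\alpha$. A formula $\delta$ as in the definition is forced at $\alpha$ if and only if it is true at $\alpha$.
\item \emph{(Transfer.)} Let $S$ be a set of $n$-simple sentences provable in $T$, and let $\varphi_1,\dots,\varphi_m,\psi$ be $n$-simple formulas. If $S$ classically proves $\varphi_1\wedge\dots\wedge\varphi_m\to\psi$, then $T$ proves it.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A formula in negation normal form which is forced at $\alpha$ is true at $\alpha$, by induction on the formula. If $P\in\Sigma^0_n\cup\Pi^0_n$ is true at $\alpha$, then $P^\bot$ is not forced there, so $P$ is forced by $\EM_n$. Thus forcing and truth agree for $P$. In particular its truth value does not change along the frame, and the agreement extends to propositional combinations. The claim on simple formulas follows from the clauses for the quantifiers.

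2. If the $\varphi_j$ are forced at $\alpha$, then they and $S$ are true at every $\alpha'\geq\alpha$. Hence so is $\psi$, and $\psi$ is forced at $\alpha$. Now apply completeness for Kripke models.
\end{proof}

If $S$ is $\BS_2$ or $\IS_2$, we define $S^i$ as the intuitionistic theory in $L_1$ given by the basic axioms and the $2$-simple theorems of $S$. By transfer, it is axiomatized by the basic axioms, $\EM_2$ and the simple form of $S$. A Kripke structure is a model of $S^i$ whenever its nodes are models of $S$ and its inclusions are $\Sigma_2$-elementary. Indeed, in that case forcing and truth agree on $\Sigma_2$ and $\Pi_2$ formulas, by induction on the formula.

\begin{lemma}\label{lem:k}
Let $n\in\{1,2\}$. Assume the basic axioms, $\EM_n$ and the simple form of $\BS^0_n$. Then $\llpo{n+1}$ is equivalent to $\llpo{n+1}[2]$ and implies $\llpo{n+1}[k]$ for each numeral $k$. With full induction it implies $\llpo{n+1}[\fin]$.
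\end{lemma}
\begin{proof}
By transfer, $\Sigma^0_n$ is closed under bounded quantifiers, and for $k=2$ the hypotheses of the two principles are equivalent. To pass from $k$ to $k+1$, apply $\llpo{n+1}$ to the predicates $\exists i<k\,\forall x<z\,P(i,x)$ and $\forall x<z\,P(k,x)$, which are downward closed in $z$.
\end{proof}

\section{Towers and homogeneous sets}\label{sec:comb}

In this section the logic is classical. Let $\Bt$ consist of the basic axioms, $\BS^0_1$ and $\Delta^0_1$ comprehension. This is the theory $\RCA_0^*$ of Simpson and Smith \cite{SS}, in our language. In a model of the basic axioms and $\BS_1(V)$, the sets computable from $V$ form a model of $\Bt$. In $\Bt$ the initial segments of every set are coded, and every inhabited bounded set has a maximum. We do not have $\Sigma^0_1$ induction, but $\IS_1(X)$ holds whenever the jump $X'$ exists. The word \emph{uniformly} means that the required indices are given by a fixed primitive recursive function of the given indices and numbers.

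\begin{definition}
Let $V_n=\{x\mid\Ap{n,x}\in V\}$, and let $V_{\le n}$ be the part of $V$ formed by $V_0,\dots,V_n$. We say that $V$ is a \emph{tower over $X$} if $V_0=X$ and $V_{n+1}(e)=i$ whenever $\Phi_e^{V_{\le n}}(e)=i<2$.
\end{definition}

The towers over $X$ are the branches of a tree $\Tow(X)$. A binary string $\sigma$ belongs to $\Tow(X)$ if it agrees with $X$ on column $0$, and no violation of the second condition is visible from $\sigma$ within $|\sigma|$ steps. This depends only on $X\res|\sigma|$. By filling the columns in order, we compute primitive recursively from $X\res\ell$ a string of length $\ell$ in $\Tow(X)$. The next two lemmas are versions of standard facts (see \cite{HP,FKWY,IY}).

\begin{lemma}[$\Bt$]\label{lem:tower}
Let $V$ be a tower.
\begin{enumerate}
\item Every infinite binary tree computable from $V_{\le n}$ has a branch computable from $V_{\le n+1}$, uniformly. The same holds for trees with a primitive recursive bound on the entries.
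\item There is a sequence $(R_j)_j$, computable from $V$, which lists the sets computable from some $V_{\le n}$. An index $j$ for such a set is found uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let the machine $d(\sigma)$ look for the first level at which exactly one of $\sigma0,\sigma1$ has an extension in the tree, and output the last bit of that child. Starting from the empty string, put $\sigma_{m+1}=\sigma_m*\Ap{V_{n+1}(d(\sigma_m))}$. Fix $\ell$. By bounded induction on $m\le\ell$, the string $\sigma_m$ has an extension of length $\ell$ in the tree. Indeed, if only one child of $\sigma_m$ has such an extension, then $d(\sigma_m)$ halts and selects it. Bounded trees reduce to binary trees by writing the entries in binary.

2. Put $R_{\Ap{n,d}}(x)=V_{n+1}(s(d,x))$, where the machine $s(d,x)$ runs $d$ on $x$.
\end{proof}

\begin{lemma}\label{lem:low}
Assume the basic axioms and $\IS_1(X)$. There is a definable tower $Y$ over $X$ such that $Y'\res n$ is a fixed primitive recursive function of $n$ and $X'\res g(n)$, with $g$ primitive recursive. In particular $\IS_1(Y)$ holds.
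\end{lemma}
\begin{proof}
For $\tau\in2^n$, let $T_\tau$ consist of the $\sigma\in\Tow(X)$ such that $\Phi_e^\sigma(e)$ does not halt within $|\sigma|$ steps for any $e$ with $\tau(e)=0$. That $T_\tau$ is infinite is a $\Pi_1(X)$ statement. So there is a lexicographically least $\tau_n\in2^n$ with $T_{\tau_n}$ infinite, and it can be read off an initial segment of $X'$ as required. We have $\tau_n\prec\tau_{n+1}$. If $\tau_n(e)=1$, then $e$ halts on all long enough strings of $T_{\tau_n}$.

Let $J=\bigcup_n\tau_n$ and $Y(x)=J(e_x)$, where $e_x$ halts exactly when bit $x$ of the oracle is $1$. Given $\ell$, for all large $n$ all long enough strings of $T_{\tau_n}$ begin with $Y\res\ell$. Hence $Y$ is a branch of every $T_{\tau_n}$, and $Y'=J$.
\end{proof}

Let $Y$ be a tower, with list $(R_j)_j$. An \emph{ultrafilter on $Y$} is a set $U$ such that for every $n$ the set
\[
\{x\mid\forall j<n\,(x\in R_j\leftrightarrow j\in U)\}
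\]
is infinite. We call $R_j$ \emph{large} if $j\in U$. By looking at an element of the displayed set, for $n$ above all the indices involved, we see the following. Largeness does not depend on the index. Large sets are infinite, and stay large when a bounded set is removed. The intersection of a coded finite sequence of large sets is large. In a coded finite partition of a large set, exactly one part is large.

If $Y'$ exists, the ultrafilters on $Y$ are the branches of an infinite binary tree computable from $Y'$. It consists of the $\sigma$ such that some $x>|\sigma|$ satisfies $R_j(x)=\sigma(j)$ for all $j<|\sigma|$.

\begin{theorem}[$\Bt$]\label{thm:comb}
Let $Y$ be a tower over $X$ such that $Y'$ exists, let $U$ be an ultrafilter on $Y$, and let $f:[\NN]^2\to k$ be computable from $X$. There is a set $\Act\subseteq k\times\NN$, uniformly computable from $Y'\oplus U$, with the following properties.
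\begin{itemize}
\item[\normalfont(a)] For every $z$ there are $i<k$ and $b>z$ with $\Act(i,b)$.
\item[\normalfont(b)] If $\Act(i,b)$ holds for infinitely many $b$, then there is an infinite $i$-homogeneous set $H$ such that $H$ and $(X\oplus H)'$ are computable from $Y'\oplus U$, uniformly in $i$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:comb}}

We use Mathias conditions, and we decide the jump in blocks, following the method known as Shore blocking. Say that $e$ \emph{halts on} a finite set $F$ if $\Phi_e^{X\oplus F}(e)$ converges without querying $F$ above its maximum. This is a $\Sigma_1(X)$ property, and it is preserved by end extensions of $F$.

\begin{definition}
A \emph{state} is a tuple $(F_0,\dots,F_{k-1},j)$ such that $R_j$ is large, each $F_i$ is a finite set lying below $R_j$, and $F_i\cup\{z\}$ is $i$-homogeneous for all $z\in R_j$. A state $(F'_0,\dots,F'_{k-1},j')$ \emph{extends} it if $R_{j'}\subseteq R_j$ and $F_i\subseteq F'_i\subseteq F_i\cup R_j$ for all $i$. A state \emph{settles} $(i,b)$ if $F_i$ has an element above $b$, and every $e<b$ which halts on $F_i\cup E$ for some finite $i$-homogeneous $E\subseteq R_j$ already halts on $F_i$.
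\end{definition}

These three relations are computable from $Y'\oplus U$, and extension is transitive. We cannot settle the indices $e<b$ one after the other, because this would be a recursion in $Y'\oplus U$. The next lemma settles them together, by one application of the least number principle for $\Pi_1(Y)$ formulas.

\begin{lemma}\label{lem:settle}
For every $b$, every state has an extension which settles $(i,b)$ for some $i<k$.
\end{lemma}
\begin{proof}
Let $(F_0,\dots,F_{k-1},j)$ be the state, and let $R=\{z\in R_j\mid z>b\}$. For a finite inhabited $i$-homogeneous $E\subseteq R$, put
\[
c_i(E)=1+|\{e<b\mid e\text{ halts on }F_i\cup E\}|.
\]
A set $Z\subseteq R$ \emph{obeys} a vector $v\in\{0,\dots,b+1\}^k$ if $c_i(E)\le v(i)$ for all $i$ and all such $E\subseteq Z$. A \emph{budget} is a finite list $v_0,\dots,v_{m-1}$ of vectors. Its \emph{weight} is $\sum_{l<m}(k+1)^{|v_l|}$, where $|v|=\sum_iv(i)$. The budget is \emph{feasible} if every bounded initial segment of $R$ has a partition into $m$ possibly empty parts, with part $l$ obeying $v_l$.

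Feasibility is a $\Pi_1(Y)$ property, and the budgets of a given weight have boundedly many codes. The budget with the single vector $(b+1,\dots,b+1)$ is feasible. Hence there is a feasible budget of least weight. Consider the tree of the partitions of initial segments of $R$ in which no violation of this budget has appeared yet. By Lemma \ref{lem:tower} it has a branch in the list $(R_j)_j$. So $R$ has a partition $Z_0,\dots,Z_{m-1}$ into sets of the list, with $Z_l$ obeying $v_l$. One part $Z$ is large; let $v$ be its vector. Singletons are homogeneous in every color, so $v(i)\ge1$ for all $i$.

Let $A_i$ be the set of $x$ such that $\{z>x\mid f(x,z)=i\}$ is large. The sets $A_i$ form a partition of $\NN$. We claim that for some $i$ there is a finite inhabited $i$-homogeneous $E\subseteq Z\cap A_i$ with $c_i(E)=v(i)$. Otherwise each $Z\cap A_i$ obeys the vector obtained from $v$ by subtracting $1$ at place $i$. Replacing $v$ by these $k$ vectors, we get a feasible budget. Its weight is smaller, because $k(k+1)^{|v|-1}<(k+1)^{|v|}$. This contradiction proves the claim.

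Take such $i$ and $E$. Replace $F_i$ by $F_i\cup E$, and replace $R_j$ by
\[
R'=\{z\in Z\mid z>\max E\wedge\forall x\in E\ f(x,z)=i\}.
\]
The set $R'$ is large since $E\subseteq A_i$, so we obtain a state extending the given one. If $E'\subseteq R'$ is finite and $i$-homogeneous, then $E\cup E'$ is an $i$-homogeneous subset of $Z$. Hence $c_i(E\cup E')\le v(i)=c_i(E)$, and no further $e<b$ halts on $F_i\cup E\cup E'$.
\end{proof}

A \emph{run} is a finite sequence built as follows. It begins with a fixed state in which all $F_i$ are empty and $R_j=\NN$. If $b$ is the code of the sequence so far, the next entry is the least pair $(p,i)$ such that $p$ is a state which extends the last state and settles $(i,b)$. In this case we put $\Act(i,b)$. Both $\Act$ and the set of runs are computable from $Y'\oplus U$. By bounded induction, any two runs are comparable by prefix, and later states extend earlier ones. By Lemma \ref{lem:settle} the set of codes of runs has no maximum. So it is unbounded, although the lengths of the runs need not be. This proves (a).

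Assume that $\Act(i,b)$ holds for infinitely many $b$, and let $H$ be the union of the sets $F_i$ over all runs. Then $H$ is infinite and $i$-homogeneous. Given $e$, search for $b>e$ with $\Act(i,b)$, and consider the state which follows the run $b$. For this state, $e\in H$ if and only if $e\in F_i$. Moreover $e\in(X\oplus H)'$ if and only if $e$ halts on $F_i$, because every longer initial segment of $H$ has the form $F_i\cup E$ with $E\subseteq R_j$ $i$-homogeneous. This proves (b). \qed

\section{From one tower to Ramsey's Theorem}\label{sec:up}

We return to intuitionistic logic. Let $K$ be the halting set.

\begin{definition}
The theory $\Wt$ has the language $L_1$ with one new unary predicate $W$. Its axioms are the basic axioms, the schema \eqref{eq:coll}, the statement ``$W$ is a tower over $K$'', and $\llpo2$. All schemata are taken in the extended language.
\end{definition}

Apart from $\llpo2$, these axioms are $1$-simple or have $1$-simple forms. In $\Wt$, a \emph{set} is a pair $\Ap{n,d}$ such that $\Phi_d^{W_{\le n}}$ is total with values in $\{0,1\}$. This condition is $1$-simple, and so are the statements $J=X'$ and $Z=\Phi_d^X$.

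Classically, every bounded formula $\theta$ whose parameters are sets is equivalent to a $\Sigma_1(W)$ formula $\theta^+$. The same equivalence holds in $\Wt$, by induction on $\theta$. For instance, the step for $\forall x<t$ is the equivalence of $\forall x<t\,\theta^+$ and $(\forall x<t\,\theta)^+$, which holds by transfer. Consequently, $\Sigma^0_1$ and $\Pi^0_1$ formulas with set parameters reduce to $\Sigma_1(W)$ and $\Pi_1(W)$ formulas. So $\EM_1$, $\llpo2$ and transfer are available for them. In particular, the uniform statements of Section \ref{sec:comb} hold in $\Wt$: once the indices are given by primitive recursive terms, they are implications between $1$-simple formulas.

\begin{proposition}[$\Wt$]\label{prop:step}
Let $X$ be a set whose jump is a set.
\begin{enumerate}
\item There is a set $Y\ge_TX$, whose jump is a set, which computes a branch of every infinite binary tree computable from $X$.
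\item Assume $\llpo2[k]$. Every $f:[\NN]^2\to k$ computable from $X$ has an infinite homogeneous set $H$ such that $(X\oplus H)'$ is a set.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y$ be the tower over $X$ of Lemma \ref{lem:low}. Its jump is uniformly computable from $X'$, and Lemma \ref{lem:tower} gives part 1. Lemma \ref{lem:tower}, applied to $W$, provides an ultrafilter $U$ on $Y$. Let $\Act$ be as in Theorem \ref{thm:comb}. By (a), we may apply $\llpo2[k]$ to the predicate $\exists b>x\,\Act(i,b)$. We obtain a color $i$ to which (b) applies.
\end{proof}

The sets having a jump are not closed under joins, so we collect them by forcing. We use the standard intuitionistic form of forcing (see \cite{Beeson,Avigad}). Take a definable inhabited preorder of conditions. A property holds \emph{densely below $p$} if for every $q\le p$ it holds at some $r\le q$. Suppose that each $p$ has an inhabited domain $D_p$ of sets, with $D_p\subseteq D_q$ for $q\le p$. Suppose also that forcing of atomic formulas is \emph{monotone} (it passes from $p$ to $q\le p$) and \emph{local} (what is forced densely below $p$ is forced by $p$). The other clauses are:
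\begin{itemize}
\item $p\Vdash\bot$ is false, and $\Vdash$ commutes with $\wedge$ and $\forall x$;
\item $p\Vdash\varphi\to\psi$ if every $q\le p$ which forces $\varphi$ forces $\psi$;
\item $p\Vdash\forall Z\varphi$ if $q\Vdash\varphi(Z)$ for all $q\le p$ and $Z\in D_q$;
\item $p$ forces $\varphi\vee\psi$, $\exists x\varphi$ or $\exists Z\varphi$ if, densely below $p$, a condition $r$ forces one disjunct, one instance, or one instance with $Z\in D_r$, respectively.
\end{itemize}
By induction on formulas, forcing is monotone and local, and it is sound for intuitionistic logic. A formula without set quantifiers is forced if and only if it holds, provided this is so for its atomic subformulas. These facts are proved in pure intuitionistic logic.

\begin{theorem}\label{thm:up}
Let $k\ge 2$ be fixed. Every $L_1$ theorem of $\iRCA_0+\WKL+\RT^2_k$ is a theorem of $\Wt$. Every $L_1$ theorem of $\iRCA_0+\WKL+\RT^2_{\fin}$ is a theorem of $\Wt+\llpo2[\fin]$. Both statements remain true if we add full induction on both sides.
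\end{theorem}
\begin{proof}
A condition is a pair of sets $(X,X')$. One example is $(\emptyset,W_0)$. Put $(Y,Y')\le(X,X')$ if $X\le_TY$, and let the domain of $(X,X')$ consist of the sets computable from $X$. Reductions compose uniformly, so this is a preorder with growing domains. An atomic formula is forced when it holds. Hence the same is true of every arithmetical formula, and it is enough to show that the axioms are forced.

Fix a condition $(X,X')$ and parameters in its domain. A $\Sigma^0_1$ formula in these parameters defines a set computable from $X'$, so it satisfies induction. If the hypothesis of an instance of comprehension holds, then the required set is uniformly computable from $X$. Proposition \ref{prop:step} shows that branches and homogeneous sets exist densely. For fixed $k$, the principle $\llpo2[k]$ used there follows from Lemma \ref{lem:k}. Finally, $p\Vdash\varphi(x)$ is a formula in the language of $\Wt$, and induction for this formula shows that induction for $\varphi$ is forced.
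\end{proof}

\section{From homogeneous sets back to omniscience}\label{sec:down}

We now interpret $\Wt$ in two ways: in arithmetic with $\Sigma_2$ induction, and in $\iRCA_0+\ADS$. Both interpretations are instances of the following lemma.

\begin{lemma}\label{lem:define}
Let $T$ contain the basic axioms, $\EM_2$, $\llpo3$ and a set $S$ of $2$-simple sentences. Let $W$ be a definable class. Assume that $S$ classically proves that $W$ is a tower over $K$, satisfying bounded induction and $\BS_1(W)$. Assume also that, classically in $S$, each formula $\varphi\in\Sigma_1(W)\cup\Pi_1(W)$ is equivalent to a $\Sigma^0_3$ formula $\varphi^+$. Then $T$ interprets $\Wt$, leaving $L_1$ unchanged. If $T$ contains $\llpo3[\fin]$, the interpretation validates $\llpo2[\fin]$.
\end{lemma}
\begin{proof}
Interpret $W(x)$ by $W(x)^+$. The formulas $\varphi^+$ and $\forall x\,\varphi^+$ are $2$-simple. By transfer, $T$ proves that exactly one of $\varphi^+$ and $(\varphi^\bot)^+$ holds. Also by transfer, the operation $^+$ commutes with each connective and quantifier occurring in $\varphi$. By induction on $\varphi$, therefore, $T$ proves $\varphi\leftrightarrow\varphi^+$. It follows that every $1$-simple sentence about $W$ is equivalent to a $2$-simple one. By transfer we get all axioms of $\Wt$ other than $\llpo2$.

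Let $P(x)\in\Sigma_1(W)$. It is equivalent to $\neg(P^\bot)^+$, and so by $\EM_2$ to a formula $\forall yP'(x,y)$ with $P'\in\Sigma^0_2$. An instance of $\llpo2$ for such predicates follows from the instance of $\llpo3$ for the predicates $P'$, with $\Ap{x,y}$ in place of $x$. The same argument works for $[\fin]$.
\end{proof}

\begin{proposition}\label{prop:lowint}
$\IS_2^i+\llpo3$ interprets $\Wt$, and $\IS_2^i+\llpo3[\fin]$ interprets $\Wt+\llpo2[\fin]$, leaving $L_1$ unchanged.
\end{proposition}
\begin{proof}
$\IS_2$ proves $\IS_1(K)$. Let $W$ be the tower over $K$ given by Lemma \ref{lem:low}. The truth value of a $\Sigma_1(W)$ formula can be read off an initial segment of $K'$. The statement $\rho=K'\res m$ is the conjunction of a $\Sigma_2$ and a $\Pi_2$ formula. So Lemma \ref{lem:define} applies.
\end{proof}

The next proposition strengthens the lower bound of \cite{BS1}. Its last step uses the known link between convergent subsequences and branches of $\Delta^0_2$ trees (see \cite{JS,Belanger}).

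\begin{proposition}\label{prop:lower}
$\iRCA_0+\ADS$ proves $\BS_2^i$, $\llpo3$ and every $L_1$ theorem of $\Wt$. Moreover $\iRCA_0+\RT^2_{\fin}$ proves $\IS_2^i$ and $\llpo3[\fin]$.
\end{proposition}
\begin{proof}
\emph{Excluded Middle.} Given $\forall x\exists y\,\theta$, let $\ell(t)$ be the largest $z\le t$ with $\forall x<z\,\exists y<t\,\theta$. The function $\ell$ is nondecreasing. Order $\NN$ by increasing value of $\ell$, and by $>$ among numbers with the same value. On an ascending set $\ell$ is strictly increasing, so it is unbounded by $\Sigma^0_1$ induction, and $\forall x\exists y\,\theta$ holds. On a descending set $\ell$ has a constant value $x$, and then $\forall y\,\theta^\bot(x,y)$ holds. This proves $\EM_2$.

\emph{Collection and induction.} Given $\EM_2$, every axiom of $\iRCA_0+\ADS$, and also $\RT^2_{\fin}$, is equivalent to a $2$-simple sentence, because its hypothesis is decidable. Classically, over $\RCA_0$, $\ADS$ implies $\BS^0_2$ \cite{HS}, and $\RT^2_{\fin}$ implies $\BS^0_3$ \cite{Hirst} and hence $\IS^0_2$. By transfer we obtain the simple forms of $\BS^0_2$ and $\IS^0_2$ in the respective theories.

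\emph{Omniscience.} Assume the hypothesis of $\llpo3[k]$ for $P$. Write $\forall x<s\,P(i,x)$ as $\exists y\forall u\,\theta(i,s,y,u)$. For $s<t$, find the least pair $\Ap{i,y}<t$ with $i<k$ and $\forall u<t\,\theta(i,s,y,u)$. Put $f(s,t)=i$, or $f(s,t)=0$ if there is no such pair. Classically, $g(s)=\lim_tf(s,t)$ exists and satisfies $\forall x<s\,P(g(s),x)$. So an infinite $i$-homogeneous set witnesses $\forall xP(i,x)$. This implication holds intuitionistically by transfer, and hence $\RT^2_{\fin}$ implies $\llpo3[\fin]$.

For $k=2$ we only need $\ADS$. To a binary string $\sigma$ associate the dyadic rational $r(\sigma)=0.\sigma1$. Let $\sigma_t=\Ap{f(0,t),\dots,f(t-1,t)}$, and order the numbers $t$ according to $r(\sigma_t)$. We argue classically. By $\BS^0_2$, each $g\res n$ is a prefix of almost all $\sigma_t$. Suppose that $g$ is $0$ from $m$ on. If $\sigma_t$ extends $g\res m$ and $\sigma_u$ extends $g\res(t+1)$, then $r(\sigma_u)<r(\sigma_t)$. So there is no infinite ascending set. Thus an infinite ascending set implies $\forall xP(1,x)$, and symmetrically an infinite descending set implies $\forall xP(0,x)$. By transfer and Lemma \ref{lem:k} we get $\llpo3$.

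\emph{The tower.} Let $K_t$ be the part of $K$ enumerated in $t$ steps, and now let $\sigma_t$ be the string of length $t$ in $\Tow(K_t)$ obtained by filling the columns. By $\ADS$ there is an infinite set $H$ on which $r(\sigma_t)$ is monotone. We argue classically again. For each $n$, the sequence $\sigma_t\res n$ ($t\in H$, $t\ge n$) is lexicographically monotone, so it is eventually constant by $\Sigma^0_1$ induction. Its limit belongs to $\Tow(K)$, since $K_t\res n=K\res n$ for large $t$. These limits are the initial segments of a tower $W$ over $K$, and the relation $\sigma\prec W$ is $\Delta_2(H)$. Hence $\Sigma_1(W)\subseteq\Sigma_2(H)$, and $\BS_1(W)$ follows from $\BS^0_2$. Apply Lemma \ref{lem:define}, with $H$ as a constant whose defining properties belong to $S$.
\end{proof}

\begin{theorem}\label{thm:full}
Let $k\ge2$ be fixed.
\begin{enumerate}
\item Every theory between $\iRCA+\ADS$ and $\iRCA+\WKL+\RT^2_{\fin}$ has first order part $\HA+\llpo3$.
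\item $\iRCA_0+\RT^2_{\fin}$, with or without $\WKL$, has first order part $\IS_2^i+\llpo3[\fin]$.
\item Every theory between $\iRCA_0+\ADS$ and $\iRCA_0+\WKL+\RT^2_k$ has the same first order part as $\Wt$. This part is contained in $\IS_2^i+\llpo3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds are Proposition \ref{prop:lower}. The upper bounds in 2 and 3 follow from Theorem \ref{thm:up} and Proposition \ref{prop:lowint}. For 1, recall that $\HA+\llpo3$ proves $\EM_2$ \cite{ABHK}. It then proves the simple form of $\IS_2$ by induction, and $\llpo3[\fin]$ by Lemma \ref{lem:k}. So it interprets $\Wt+\llpo2[\fin]$. The interpretation is arithmetical, and hence it validates full induction. Now apply Theorem \ref{thm:up}.
\end{proof}

\section{Questions about a branch}\label{sec:games}

It remains to find axioms for the first order part of $\Wt$. Without $\Sigma_2$ induction the definition of $W$ in Proposition \ref{prop:lowint} is no longer available. We can still require that questions about $W$ have consistent answers.

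Run machine $e$ with oracle $\sigma$ for $|\sigma|$ steps, allowing it to print bits. Let $\beta_e(\sigma)$ be the last bit printed, or $1$ if there is none. A string $\sigma$ \emph{witnesses} a triple $(e,i,m)$, where $i<2$, if $\beta_e(\tau)=i$ for some prefix $\tau$ of $\sigma$ with $|\tau|\ge m$. This relation is primitive recursive.

\begin{definition}
There are two kinds of \emph{questions}, coded so that every number is a question.
\begin{itemize}
\item A finite set $F$ of triples. One answers either by \emph{showing} a string which witnesses all triples in $F$, or by \emph{denying} one triple in $F$.
\item An index $e$. One answers by \emph{promising} $(e,0)$ or $(e,1)$.
\end{itemize}
A \emph{position} $p$ is a finite sequence of questions with answers. Let $T_p$ be the tree of the strings in $\Tow(K)$ which are comparable with all strings shown in $p$ and witness no triple denied in $p$. We say that $p$ is \emph{consistent}, and write $\Cons(p)$, if the answers have the prescribed form, $T_p$ is infinite, and no triple $(e,i,m)$ is denied when $(e,i)$ is promised. This is a $\Pi_2$ formula. Put
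\[
\Gamma_0(p):=\Cons(p),\qquad\Gamma_{n+1}(p):=\Cons(p)\wedge\forall q\exists a\,\Gamma_n(p*\Ap{q,a}),
\]
and let $\Gamma_n$ be the sentence $\Gamma_n(\Ap{})$.
\end{definition}

A promise of $(e,i)$ is meant to say that $\beta_e$ takes the value $i$ infinitely often along the branch. We call a predicate $G$ a \emph{strategy} if
\begin{equation}\label{eq:strategy}
G(\Ap{}),\qquad\forall p\,\bigl(G(p)\to\Cons(p)\wedge\forall q\exists a\,G(p*\Ap{q,a})\bigr).
\end{equation}
A strategy satisfies $G(p)\to\Gamma_n(p)$ for each $n$, by induction on $n$ in the metatheory. For the converse we adapt to Kripke models the usual saturation argument for finite approximations of games (see \cite{BaSc}).

\begin{lemma}\label{lem:sat}
Adding a new predicate $G$, with the axioms \eqref{eq:strategy} only, is conservative over $\BS_2^i+\{\Gamma_n\mid n\in\NN\}$.
\end{lemma}
\begin{proof}
Take a Kripke model of the latter theory which does not force a given sentence. View it as a classical structure, with one sort for nodes and one for individuals. Forcing of each formula is first order definable in this structure, so we may pass to an $\omega$-saturated elementary extension. Declare $G(p)$ to be forced at $\alpha$ if every $\Gamma_n(p)$ is forced at $\alpha$. This is monotone in $\alpha$. Suppose that $\alpha\Vdash G(p)$, and let $q$ be in the domain of $\alpha$. The conditions $\alpha\Vdash\Gamma_n(p*\Ap{q,a})$ on $a$ are finitely satisfiable in the domain of $\alpha$, since $\Gamma_{n+1}(p')$ implies $\Gamma_n(p')$. By saturation, one $a$ satisfies them all. So \eqref{eq:strategy} is forced.
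\end{proof}

\begin{theorem}\label{thm:games}
Let $k\ge2$ be fixed. Every theory between $\iRCA_0+\ADS$ and $\iRCA_0+\WKL+\RT^2_k$ has first order part $\BS_2^i+\{\Gamma_n\mid n\in\NN\}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:full}.3 it is enough to consider $\Wt$, and by Proposition \ref{prop:lower} its first order part contains $\BS_2^i$.

In $\Wt$, call a position \emph{truthful} if its answers have the prescribed form, the shown strings are prefixes of $W$, no prefix of $W$ witnesses a denied triple, and for each promise $(e,i)$ every triple $(e,i,m)$ is witnessed by a prefix of $W$. Truthful positions are consistent. Questions of the first kind have truthful answers by \eqref{eq:coll}, and questions of the second kind by $\llpo2$. So the truthful positions form a strategy, and $\Wt$ proves each $\Gamma_n$.

For the converse, by Lemma \ref{lem:sat} we may work in $\BS_2^i$ with a strategy $G$. We force with the positions in $G$, where $q\le p$ means that $q$ extends $p$. There are no set variables. Atomic formulas of $L_1$ are forced when they hold, so the same is true of all formulas of $L_1$. Let $p\Vdash W(x)$ if, densely below $p$, some shown string has value $1$ at $x$. We check that the axioms of $\Wt$ are forced.

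\emph{Initial segments.} By consistency, the strings shown in a condition are pairwise comparable, belong to $\Tow(K)$, and witness no denied triple. If $e$ prints nothing, the triple $(e,1,\ell)$ cannot be denied consistently. By asking about it we see that, densely, a string of length at least $\ell$ is shown. A condition which shows $\tau$ forces $\sigma\prec W$ for all prefixes $\sigma$ of $\tau$, and forces $\neg(\sigma\prec W)$ for all other $\sigma$ with $|\sigma|\le|\tau|$. Thus it is forced that $W$ has a coded initial segment of every length, and that these segments belong to $\Tow(K)$. Hence $W$ is forced to be a tower over $K$. A bounded formula about $W$ reduces to a primitive recursive statement about a long enough initial segment, so the basic axioms are forced too. Moreover, a condition which denies a triple forces that no prefix of $W$ witnesses it.

\emph{Collection.} Given a bounded $\theta(x,y)$, let the machine $s(x)$ search for $y$ with $\theta(x,y)$, and print $0$ when it finds one. Ask the question $\{(s(x),0,0)\mid x<a\}$. A denial forces the first disjunct of \eqref{eq:coll}, and a shown string forces the second.

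\emph{Omniscience.} Let $p$ promise $(e,i)$. If we ask $\{(e,i,m)\}$ in an extension of $p$, the answer cannot be a denial. So $p$ forces that $\beta_e(W\res m)=i$ for infinitely many $m$. Hence it is forced that every $\beta_e$ takes some value infinitely often along $W$.

This implies $\llpo2$ over the axioms already checked. Let $P,Q\in\Sigma_1(W)$ satisfy $\forall x,x'(P(x)\vee Q(x'))$. Let $\ell_P(t)$ be the largest $z\le t$ such that $P(x)$ has a witness below $t$ for all $x<z$, and define $\ell_Q$ in the same way. Let machine $e$ print, at its stage $t$, the bit $0$ if $\ell_P(t)\ge\ell_Q(t)$, and $1$ otherwise. By collection, $\max(\ell_P,\ell_Q)$ tends to infinity. If $\beta_e$ is infinitely often $0$ along $W$, then $\forall xP(x)$ holds. If it is infinitely often $1$, then $\forall xQ(x)$ holds. Both implications are justified by transfer.
\end{proof}

We already know that the sentences $\Gamma_n$ follow from $\llpo3$ if we allow more induction. They also follow without more induction if we allow more omniscience.

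\begin{proposition}\label{prop:em3}
$\BS_2^i+\EM_3$ proves every $\Gamma_n$.
\end{proposition}
\begin{proof}
For a finite set $D$ of triples, let $T_{p,D}$ consist of the strings of $T_p$ which witness no triple in $D$. Let $G(p)$ say that the answers in $p$ have the prescribed form, and that for some $D$ the following hold: $T_{p,D}$ is infinite, and $T_{p,D\cup\{(e,i,m)\}}$ is finite for all promises $(e,i)$ and all $m$. Then $G(\Ap{})$ holds, and $G(p)$ implies $\Cons(p)$. The finiteness requirements persist when the tree shrinks. We show how to answer a new question.

Consider a question $F$. If $T_{p,D\cup\{t\}}$ is infinite for some $t\in F$, we deny $t$. Otherwise, by $\BS_2$, there is a level of $T_{p,D}$ whose strings all witness every triple in $F$. By $\BS_2$ again, one of them has infinitely many extensions in $T_{p,D}$, and we show it. The existence of an answer which keeps the tree infinite is a $2$-simple statement, so this classical argument transfers.

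Consider a question $e$. By $\EM_3$, we decide whether $T_{p,D\cup\{(e,0,m)\}}$ is infinite for some $m$. If it is not, we promise $(e,0)$. If it is, we add this triple to $D$ and promise $(e,1)$. This is allowed, since every long string witnesses $(e,0,m)$ or $(e,1,m')$. Hence $G$ is a strategy.
\end{proof}

\section{Collection and $\llpo3$ are not enough}\label{sec:fail}

\begin{theorem}\label{thm:fail}
There is an $L_1$ sentence which is provable in $\iRCA_0+\ADS$, and hence in $\iRCA_0+\RT^2_2$, but not in $\BS_2^i+\llpo3$.
\end{theorem}

The sentence describes a process in which candidates appear one after the other. Each candidate has a counter, which may increase until the next candidate appears. From $W$ we get a guess for the final value of every counter. By $\llpo2$ we can then commit ourselves in advance: either the guess for the last candidate, if there is one, is attained, or it is too high. We build a Kripke model in which each commitment fails in some possible future.

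\subsection{The sentence}

Call a function or predicate \emph{$K$-bounded} if it is a primitive recursive function of its arguments $\bar x$ and of $K\res g(\bar x)$, with $g$ primitive recursive. Such predicates are $\Delta_2$ in $\IS_1$, and they are absolute for $\Sigma_1$-elementary extensions. All definitions in the next two paragraphs are $K$-bounded.

Fix a true sentence $\forall x\exists y\,\pi(x,y)$, with $\pi\in\Pi_1$, which is not provable from $\PA$ and the true $\Pi_2$ sentences. It exists because otherwise $\Pi_3$ truth would be $\Sigma_3$-definable. Let $a(n)$ be the largest $z\le n$ with $\forall x<z\,\exists y<n\,\pi(x,y)$. We say that $y$ is a \emph{bound for} $x$ if $y>x$ and all convergent computations $\Phi_e(z)$ with $e,z\le x$ have output below $y$. An interval $[t',t]$ is \emph{long} if it contains a sequence $t'=x_0<x_1<\dots<x_{t'}$ in which each term is a bound for the previous one.

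The candidates are defined by recursion. The first is $0$. If $n$ is a candidate, the next candidate $n^+$ is the least $t$ for which there is $t'$, with $n\le t'<t$, such that $[t',t]$ is long and no computation $\Phi_e^K(n)$ with $e<a(n)$ halts at a time in $(t',t]$. Let $\Stop(n,t)$ say that $n$ is not a candidate, or that there is a candidate in $(n,t]$. If $n$ is a candidate, put
\[
c(n,t)=|\{e<a(n)\mid\Phi_e^K(n)\text{ halts within }\min(t,n^+)\text{ steps}\}|,
\]
where the minimum is $t$ if $n^+$ has not appeared by time $t$. Otherwise put $c(n,t)=0$.

The counter $c(n,t)$ is at most $n$. It is nondecreasing in $t$, and constant once $\Stop(n,t)$ holds. Let $\Live(n)$ be $\forall t\,\neg\Stop(n,t)$. It says that $n$ is the last candidate, so it holds of at most one $n$. In $\PA$ every candidate has a next one. We define
\begin{align*}
\Theta_1&:=\forall n\,\exists t\,\forall u\ c(n,u)\le c(n,t),\\
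\Theta_2&:=\forall s,r\,\Bigl(\exists n>s\,\bigl(\Live(n)\vee\exists t\,c(n,t)>r\bigr)\ \vee\ \forall n>s\,\bigl(\Live(n)\to\forall t\,c(n,t)<r\bigr)\Bigr).
\end{align*}

\begin{lemma}\label{lem:theta}
$\Wt$ proves $\Theta_1\vee\Theta_2$.
\end{lemma}
\begin{proof}
Consider the tree of the sequences $\rho$ such that, for all $n,t<|\rho|$, we have $c(n,t)\le\rho(n)\le n$, and $\rho(n)=c(n,t)$ if $\Stop(n,t)$. It is computable from $K$. Its level $\ell$ contains the sequence $n\mapsto c(n,\ell)$. By Lemma \ref{lem:tower} it has a branch $h$. Put
\[
P(n):=\exists t\,c(n,t)=h(n),\qquad Q(n,t):=\exists u\,\Stop(n,u)\vee c(n,t)<h(n).
\]
If $P(n)$ and $Q(n',t)$ both fail, then $n$ and $n'$ are both live. So $n=n'$ and $c(n,t)=h(n)$, a contradiction. By $\EM_1$ and $\llpo2$, either $\forall nP(n)$ or $\forall n,t\,Q(n,t)$. In the first case $\Theta_1$ holds.

In the second case fix $s,r$, and use $\EM_1$. Suppose that $h(n)>r$ for some $n>s$. Either $n$ is live, or its counter stops at the value $h(n)>r$. This gives the first disjunct in $\Theta_2$. Suppose instead that $h(n)\le r$ for all $n>s$. Then every live $n>s$ satisfies $c(n,t)<h(n)\le r$ for all $t$. This gives the second disjunct.
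\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}

By Lemma \ref{lem:theta} and Proposition \ref{prop:lower}, it is enough to find a Kripke model of $\BS_2^i+\llpo3$ which does not force $\Theta_1\vee\Theta_2$. We write $\prec_m$ for $\Sigma_m$-elementary extension. We use the following fact \cite{PK,Kaye}: a proper $\Sigma_1$-elementary cut in a model of $\PA$ is a model of $\BS_2$. A cut which contains a bound for each of its elements is closed under partial recursive functions, so it is $\Sigma_1$-elementary.

\paragraph{The models $N_0$ and $N$.}
Let $N_0$ be a model of $\PA$ and of the true $\Pi_2$ sentences in which $\forall x\exists y\,\pi(x,y)$ fails. Then $\NN\prec_2N_0$, and the least counterexample $a$ is nonstandard. In $N_0$ we have $a(n)\le a$ for all $n$, with equality for large $n$. So the final values $c(n,n^+)$ are at most $a$. Let $r\in N_0$ be the largest final value which is taken by unboundedly many candidates. Choose $s\in N_0$ such that
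\begin{equation}\label{eq:limsup}
N_0\models\forall n>s\,\bigl(\neg\Live(n)\wedge\forall t\,c(n,t)\le r\bigr).
\end{equation}

Let $N^*$ be an elementary extension of $N_0$ with an element above all of $N_0$. Choose in $N^*$ a candidate $\nu$ above $N_0$ with final value $r$. Then $a(\nu)=a$. Let $t'$ and $x_0<x_1<\cdots$ be as in the definition of $\nu^+$, and let $N$ be the cut of $N^*$ determined by the $x_j$ with $j$ standard. Since $t'$ is nonstandard, $N$ lies below $\nu^+$. We have $N\prec_1N^*$, so $N\models\BS_2$. Also $N_0\prec_1N$. A $\Sigma_2$ formula with parameters in $N_0$ which is true in $N$ is true in $N^*$, and hence in $N_0$. So $N_0\prec_2N$. By the choice of $t'$,
\begin{equation}\label{eq:live}
N\models\nu>s\wedge\Live(\nu)\wedge c(\nu,t')=r.
\end{equation}

\paragraph{The model $N_1$.}
Here we use a cut generated by definable elements, as in \cite{PK}. Let $D$ be the set of outputs of the computations $\Phi_e^K(\nu)$, with $e$ standard, which halt in $N$. Let $N_1$ be the cut of $N$ determined by $D$. We have $\nu\in D$. If $d\in D$ and a $K$-bounded predicate $\psi(d,y)$, with no other parameters, holds for some $y\in N$, then the least such $y$ is found by a search, and so belongs to $D$. In particular $D$ contains a bound for each of its elements. Hence $N_1\prec_1N^*$ and $N_1\models\BS_2$. As above, $\NN\prec_2N_1$.

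\begin{lemma}\label{lem:N1}
$\Theta_1$ is false in $N_1$. Every $\Sigma_3$ sentence true in $N_1$ is true in $N$.
\end{lemma}
\begin{proof}
Let $t\in N_1$, and take $d\in D$ with $t\le d$. Some standard machine $e$ computes $d$ from $\nu$, and then runs for $d$ more steps. Its halting time $u$ belongs to $D$. Since $e<a(\nu)$ and $t<u<\nu^+$, we have $c(\nu,u)>c(\nu,t)$. So the counter of $\nu$ has no maximum in $N_1$.

Suppose that $N_1\models\forall y\exists z\,\theta(x_0,y,z)$, where $x_0<d\in D$, and that $N\models\forall x\exists y\forall z\,\theta^\bot$. By $\BS_2$, there is $b\in N$ with $\forall x<d\,\exists y<b\,\forall z\,\theta^\bot$. This is a $K$-bounded predicate of $d$ and $b$, so the least such $b$ belongs to $D$. Hence some $y\in N_1$ satisfies $\forall z\,\theta^\bot(x_0,y,z)$ in $N$, and therefore in $N_1$. This is a contradiction.
\end{proof}

\paragraph{The Kripke model.}
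Take four nodes, with structures $\NN,N_0,N,N_1$, ordered by
\[
\NN<N_0<N,\qquad\NN<N_1.
\]
The node $N_1$ is not related to $N_0$ or $N$ in the frame. All nodes satisfy $\BS_2$, and all inclusions along the frame are $\Sigma_2$-elementary. So this is a model of $\BS_2^i$, and Lemma \ref{lem:transfer}.1 applies with $n=2$.

We check $\llpo3$. It is forced at the leaf $N_1$, where the logic is classical. Suppose that $\forall x,x'(P(x)\vee Q(x'))$ is forced at another node $\alpha$, with $P,Q\in\Sigma_2$. Then it is true in $N$. So one of the two conclusions, say $\forall xP(x)$, is true in $N$. This $\Pi_3$ formula passes down to the nodes between $\alpha$ and $N$. If $\alpha$ is the root, the parameters are standard, and the formula is also true in $N_1$ by Lemma \ref{lem:N1}. So it is forced at $\alpha$.

The root does not force $\Theta_1$, which is $2$-simple and false in $N_1$. To see that it does not force $\Theta_2$, consider the node $N_0$ and its elements $s,r$. The first disjunct is not forced there, by \eqref{eq:limsup}. The second is not forced there, because it fails at the later node $N$ by \eqref{eq:live}. \qed

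\section{Conclusion}

\paragraph{A ceiling on omniscience.}
Since $\HA+\llpo3$ does not prove $\EM_3$ \cite{ABHK}, Theorem \ref{thm:full} shows that $\iRCA+\WKL+\RT^2_{\fin}$ does not prove $\EM_3$, even for formulas without set parameters. This is a logical counterpart of Seetapun's theorem \cite{Seetapun} that Ramsey's Theorem for pairs does not imply arithmetical comprehension. On the other hand, the first order part does not distinguish $\ADS$ from $\RT^2_2$, or from any principle between them, such as the chain-antichain principle.

\paragraph{The classical theorems.}
Given $\EM_2$, a $2$-simple sentence implies its negative translation. So if $\RCA_0+\RT^2_2$ proves an $L_1$ sentence, then $\iRCA_0+\RT^2_2$ proves its negative translation. By Theorem \ref{thm:games} and Proposition \ref{prop:em3}, the sentence is provable in $\BS_2$. In the same way Theorem \ref{thm:full}.2 gives conservation of $\RT^2_{\fin}$ over $\BS_3$, since $\llpo3[\fin]$ is classically the contrapositive of collection for $\Pi_2$ formulas. Thus the first order forms of the theorems of Hwang and of Slaman and Yokoyama are the classical cases of our results.

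\paragraph{Triples and the description axiom.}
The ceiling disappears as soon as every set has a jump. In that case every arithmetical formula defines a set, so it is decidable and satisfies induction. This happens in $\iRCA_0+\RT^3_2$, by transfer from the classical equivalence of $\RT^3_2$ with $\mathrm{ACA}_0$ \cite{Simpson}. Its first order part is therefore $\PA$. It also happens in the system with function variables and the description axiom which is proposed at the end of \cite{BS2}, because there $\EM_1$ with function parameters already yields jumps. In that system $\RT^2_2$ is equivalent to $\llpo3$ with function parameters, as Berardi and Steila expected, but both are equivalent to $\EM_1$ with function parameters. This is our reason for restricting comprehension to $\Delta^0_1$ properties.

\paragraph{Further questions.}
By Theorems \ref{thm:games} and \ref{thm:fail}, some $\Gamma_n$ is not provable in $\BS_2^i+\llpo3$. We do not know whether finitely many of the sentences $\Gamma_n$ imply all the others over $\BS_2^i$. We also do not know whether the stable version of $\RT^2_2$ proves them over $\iRCA_0$. If it does not, then intuitionistic logic separates the first order parts of two principles which are classically conservative over the same theory.

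\begin{thebibliography}{99}

\bibitem{ABHK} Y.~Akama, S.~Berardi, S.~Hayashi and U.~Kohlenbach. An arithmetical hierarchy of the law of excluded middle and related principles. In \emph{LICS 2004}, pages 192--201. IEEE Computer Society, 2004.

\bibitem{Avigad} J.~Avigad. Forcing in proof theory. \emph{Bulletin of Symbolic Logic}, 10:305--333, 2004.

\bibitem{BaSc} J.~Barwise and J.~Schlipf. An introduction to recursively saturated and resplendent models. \emph{Journal of Symbolic Logic}, 41:531--536, 1976.

\bibitem{Beeson} M.~Beeson. Goodman's theorem and beyond. \emph{Pacific Journal of Mathematics}, 84:1--16, 1979.

\bibitem{Belanger} D.~Belanger. Conservation theorems for the cohesiveness principle. arXiv:2212.13011.

\bibitem{BS1} S.~Berardi and S.~Steila. Ramsey theorem for pairs as a classical principle in intuitionistic arithmetic. In \emph{TYPES 2013}, LIPIcs 26, pages 64--83, 2014.

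\bibitem{BS2} S.~Berardi and S.~Steila. Ramsey's theorem for pairs and $k$ colors as a sub-classical principle of arithmetic. \emph{Journal of Symbolic Logic}, 82:737--753, 2017. arXiv:1601.01891.

\bibitem{Bishop} E.~Bishop. \emph{Foundations of Constructive Analysis}. McGraw-Hill, 1967.

\bibitem{CJS} P.~Cholak, C.~Jockusch and T.~Slaman. On the strength of Ramsey's theorem for pairs. \emph{Journal of Symbolic Logic}, 66:1--55, 2001.

\bibitem{FKWY} M.~Fiori-Carones, L.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{FK} M.~Fujiwara and T.~Kurahashi. Conservation theorems on semi-classical arithmetic. arXiv:2107.11356.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{HS} D.~Hirschfeldt and R.~Shore. Combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Journal of Symbolic Logic}, 72:171--206, 2007.

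\bibitem{Hirst} J.~Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{Hwang} Hwang. Proof that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$, 2026. As reported in \cite[Section 1.1]{Patey}.

\bibitem{IY} H.~Ikari and K.~Yokoyama. Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic. arXiv:2601.07569.

\bibitem{JS} C.~Jockusch and F.~Stephan. A cohesive set which is not high. \emph{Mathematical Logic Quarterly}, 39:515--530, 1993.

\bibitem{Kaye} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{Journal of the London Mathematical Society}, 113(1):e70419, 2026.

\bibitem{PK} J.~Paris and L.~Kirby. $\Sigma_n$-collection schemas in arithmetic. In \emph{Logic Colloquium '77}, pages 199--209. North-Holland, 1978.

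\bibitem{Patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.

\bibitem{PY} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Advances in Mathematics}, 330:1034--1070, 2018.

\bibitem{Ramsey} F.~P.~Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem{Seetapun} D.~Seetapun and T.~Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame Journal of Formal Logic}, 36:570--582, 1995.

\bibitem{Simpson} S.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{SS} S.~Simpson and R.~Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Annals of Pure and Applied Logic}, 31:289--306, 1986.

\bibitem{SY} T.~Slaman and K.~Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. \emph{Journal of Symbolic Logic}, 83:1610--1617, 2018.

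\end{thebibliography}
\end{document}
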